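\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Exact covers of solvable groups and the Mycielski function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Sun's conjecture that if $k$ cosets cover each element of a solvable
group exactly $m$ times, then $k\ge m+f(N)$, where $N$ is the least common
multiple of the indices and $f$ is the Mycielski function. We also disprove two
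related conjectures of Sun, one on irredundant covers of abelian groups and one
on the multiplicity of the largest index.
\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

A finite list of left cosets
\begin{equation}\label{cover}
C_1=a_1G_1,\quad\ldots,\quad C_k=a_kG_k
\end{equation}
of subgroups of a group $G$ is an {\em $m$-cover} if each element of $G$ lies in
at least $m$ of them. Here $m\ge1$. The $m$-cover is {\em irredundant} if no
proper sublist is an $m$-cover, and {\em exact} if each element lies in precisely
$m$ of the cosets. We write
\[ n_i=[G:G_i],\qquad\qquad N=\lcm(n_1,\ldots,n_k). \]
For example, the symmetric group $S_4$ is partitioned by the four cosets
\begin{equation}\label{s4}
\{\sigma\in A_4 : \sigma(i)=1\},\qquad i=1,2,3,4,
\end{equation}
of index $8$, together with the three odd cosets of the normal Klein four-group,
of index $6$. This is an exact $1$-cover with $k=7$ and $N=24$.

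Lower bounds for $k$ are usually stated in terms of the {\em Mycielski function}
\[ f\big(p_1^{\alpha_1}\cdots p_t^{\alpha_t}\big)=\alpha_1(p_1-1)+\cdots+\alpha_t(p_t-1), \]
where $p_1,\ldots,p_t$ are distinct primes. In 1966, Mycielski \cite{ms66}
conjectured that $k\ge1+f(n_i)$ for every coset partition of an abelian group,
and Zn\'am \cite{z66} proved this for $\bbZ$. Later work went in two directions.

In the first, the subgroups are restricted. Korec \cite{k74} proved that
$k\ge 1+f([G:\bigcap_iG_i])$ for partitions into cosets of normal subgroups. Sun
\cite{s01} obtained $k\ge m+f([G:\bigcap_iG_i])$ for exact $m$-covers by cosets
of subnormal subgroups. In the second direction, the group is solvable and the
subgroups are arbitrary. Here Berger, Felzenbaum and Fraenkel \cite{bff88} proved
Mycielski's inequality for finite groups, and Sun \cite{s01} proved that
$k\ge m+f(n_i)$ for exact $m$-covers.

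The results for solvable groups control one index at a time. Sun conjectured that
$n_i$ can be replaced by $N$; see \cite{s01} and the formulation in \cite{ls08}.
We know of no earlier proof, even for $m=1$. Our main result confirms the
conjecture. Let $\Gbar$ be the quotient of $G$ by the largest normal subgroup
contained in all the $G_i$. For an exact $m$-cover this group is finite
(Lemma~\ref{finite}).

\begin{theorem}\label{main}
If \eqref{cover} is an exact $m$-cover and $\Gbar$ is solvable, then
\[ k\ge m+f(N). \]
In particular, $N\le 2^{k-m}$.
\end{theorem}

\begin{remark}
Equality occurs for all $m$ and $N$. Write $N=p_1\cdots p_r$ as a product of
primes. Split $\bbZ$ into $p_1$ residue classes, split one of these into $p_2$
classes, and so on. This gives $1+f(N)$ classes, to which we add $m-1$ copies of
$\bbZ$.
\end{remark}

\begin{remark}
Korec's inequality does not extend to solvable groups. For an odd prime $p$, the
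affine group of $\bbF_p$ is partitioned by the $p$ cosets $\{g: g(i)=0\}$,
$i\in\bbF_p$, and the intersection of the corresponding subgroups has index
$p(p-1)$.
\end{remark}

We deduce Theorem~\ref{main} from an inequality that holds in every group.
Together with the classification of finite simple groups, this inequality gives
more than was conjectured.

\begin{theorem}\label{nonsolv}
The conclusion of Theorem~\ref{main} holds for every exact $m$-cover such that no
nonabelian composition factor of $\Gbar$ is an alternating group, a group
$\PSL_n(q)$, or a Mathieu group.
\end{theorem}

In $\bbZ$, exactness is not needed: Simpson \cite{si85} proved that $k\ge1+f(N)$
for all irredundant $1$-covers. Cremona and Koymans \cite{ck26} have an analogue
for covers of $\bbZ^2$ by sublattices. For single indices, Lettl and Sun
\cite{ls08} proved that $k\ge m+f(n_i)$ in irredundant $m$-covers of abelian
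groups, and Sambale \cite{sa26} proved that $n_i\le2^{k-1}$ in irredundant
$1$-covers of arbitrary groups. As formulated in \cite{ls08}, Sun's conjecture on
$N$ has a second half, which asserts that $k\ge m+f(N)$ for irredundant
$m$-covers of abelian groups. This half is false.

\begin{theorem}\label{irred}
Let $5\le p<q$ be primes. The group $\bbZ/2\bbZ\times\bbF_p^3\times\bbF_q^3$ has
an irredundant $1$-cover with $k=2p+3q$ and $N=2p^3q^3$. Thus
\[ k=1+f(N)-(p-4). \]
\end{theorem}

Finally, Newman \cite{n71} and Zn\'am \cite{z69} showed that in a nontrivial
partition of $\bbZ$ into residue classes, the largest modulus $n$ occurs at least
$p$ times, where $p$ is the least prime factor of $n$. Sun \cite{s04} conjectured
the same for the largest index in every nontrivial exact $m$-cover by cosets of
subnormal subgroups. This fails already for partitions of abelian groups, however
large $p$ is.

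\begin{theorem}\label{largest}
For any two distinct primes $p,q$, there is an integer $a$ such that
$\bbF_p^a\times\bbF_q^2$ has a partition into cosets of which exactly one is a
singleton. In this partition the largest index occurs only once.
\end{theorem}

Section~\ref{sect2} fixes notation, and Section~\ref{sect3} describes a tree of
cosets and a random walk down it. Theorem~\ref{main} is proved in
Section~\ref{sect4}. Theorems~\ref{nonsolv}, \ref{irred} and \ref{largest} are
proved in Sections~\ref{sect5}, \ref{sect6} and \ref{sect7}, respectively. We end
with open problems in Section~\ref{sect8} and comments on the methods in
Section~\ref{sect9}.

\section{Basic notation and definitions for exact covers}\label{sect2}

\subsection{Reduction to finite groups}

The following fact is standard.

\begin{lemma}\label{finite}
In an exact $m$-cover, every $n_i$ is finite. Hence $\Gbar$ is finite.
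\end{lemma}

\begin{proof}
Let $K$ be the intersection of those $G_i$ that have finite index, with $K=G$ if
there are none. Suppose that $x\in C_t$, where $n_t$ is infinite. Each $C_i$ of
finite index either contains $xK$ or is disjoint from it, and fewer than $m$ of
them contain $x$. So the $C_i$ of infinite index cover $xK$. Thus $K$ is a finite
union of cosets of subgroups of infinite index in $K$. By Neumann's lemma
\cite{n54}, no group is such a union.
\end{proof}

The images of the $C_i$ form an exact $m$-cover of $\Gbar$ with the same indices.
Until the end of Section~\ref{sect5} we therefore assume that $G=\Gbar$ is
finite, and that \eqref{cover} is an exact $m$-cover. Put $I=\{1,\ldots,k\}$.
Counting elements gives
\begin{equation}\label{density}
\sum_{i\in I}\frac1{n_i}=m .
\end{equation}
We will also use the elementary relations $f(ab)=f(a)+f(b)$ and
$\log_2 n\le f(n)\le n-1$.

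\subsection{Levels and capacities}

Fix a composition series
\[ G=K_0\rhd K_1\rhd\cdots\rhd K_r=\{1\},\qquad\qquad T_j=K_{j-1}/K_j . \]
We call $1,\ldots,r$ the {\em levels}. The {\em local index} of $C_i$ at level
$j$ is
\[ d_{ij}=\big[K_{j-1}:(G_i\cap K_{j-1})K_j\big]. \]
This is the index in $T_j$ of a subgroup of order
$|G_i\cap K_{j-1}|/|G_i\cap K_j|$. Multiplying over all levels, we obtain
\begin{equation}\label{product}
n_i=d_{i1}d_{i2}\cdots d_{ir}.
\end{equation}

We say that level $j$ is {\em active} for $i$ if $d_{ij}>1$. For $S\subseteq I$,
let $J(S)$ be the set of levels that are active for at least one $i\in S$. The
{\em capacity} of a level $j\in J(I)$ is
\[ e_j=\min\{d_{ij} : i\in I,\ d_{ij}>1\}-1, \]
and the other levels have capacity $e_j=0$. Finally, put
\[ w(S)=\sum_{j\in J(S)}e_j . \]

For example, a composition series of $S_4$ has factors of orders $2,3,2,2$. The
cosets in \eqref{s4} have local indices $(2,1,2,2)$, and the other three cosets
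of that partition have local indices $(2,3,1,1)$. The capacities are $1,2,1,1$,
so $w(I)=5=f(24)$.

\subsection{Assignments}

We need Hall's theorem in Ore's defect form \cite{o55}. The version below follows
from the usual one on replacing each $j$ by $e_j$ copies of itself.

\begin{lemma}\label{hall}
Let $I'$ be a finite set, let $J_i$ be a set of levels for each $i\in I'$, and
let $\Delta\ge0$ be an integer. Suppose that
\[ |U|\le \Delta+\sum_{j\in\bigcup_{i\in U}J_i}e_j\qquad\text{for all }U\subseteq I'. \]
Then there are a set $R\subseteq I'$ with $|R|\ge|I'|-\Delta$ and a map $\phi$ on
$R$ such that $\phi(i)\in J_i$ for all $i\in R$, and $|\phi^{-1}(j)|\le e_j$ for
all $j$.
\end{lemma}

\section{The tree of cosets}\label{sect3}

\subsection{How a coset meets the tree}

Form a rooted tree whose vertices at height $j$ are the left cosets of $K_j$. The
children of a vertex at height $j-1$ are the $|T_j|$ left cosets of $K_j$ into
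which it splits. The root is $G$, and the leaves are the one-element subsets of
$G$.

\begin{lemma}\label{children}
If $C_i$ meets a vertex $v$ at height $j-1$, then the proportion of the children
of $v$ that it meets is exactly $1/d_{ij}$.
\end{lemma}

\begin{proof}
Choose $x\in C_i\cap v$. Then $v=xK_{j-1}$ and $C_i\cap v=x(G_i\cap K_{j-1})$.
For $y\in K_{j-1}$, the child $xyK_j$ meets this set if and only if
$y\in(G_i\cap K_{j-1})K_j$.
\end{proof}

Which children are met can vary with $v$, but their number cannot. In particular,
if level $j$ is not active for $i$, then $C_i$ meets either all the children of
$v$ or none.

\subsection{A random walk down the tree}

The next result is the main step of the proof. It lets us avoid some of the
cosets without changing the probabilities of certain others.

\begin{proposition}\label{walk}
Let $S$ and $R$ be disjoint subsets of $I$. Suppose that each $i\in R$ is
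assigned a level $\phi(i)\in J(\{i\})\setminus J(S)$, and that
$|\phi^{-1}(j)|\le e_j$ for all $j$. Then there is a random element $X$ of $G$
such that
\[ \Pr(X\in C_i)=\begin{cases} 1/n_i, & \text{if $i\in S$;}\\
0, & \text{if $i\in R$.}\end{cases} \]
\end{proposition}

\begin{proof}
We choose a path $v_0=G,v_1,\ldots,v_r=\{X\}$ in the tree. Given $v_{j-1}$, there
are two cases.
\begin{itemize}
\item If $j\in J(S)$, let $v_j$ be a uniformly random child of $v_{j-1}$.
\item If $j\notin J(S)$, let $v_j$ be the first child of $v_{j-1}$, in some fixed
order, that is disjoint from every $C_i$ with $\phi(i)=j$.
\end{itemize}
A suitable child exists in the second case. Indeed, there are at most $e_j$
cosets to avoid, and by Lemma~\ref{children} each meets a proportion at most
$1/d_{ij}\le1/(e_j+1)$ of the children.

If $i\in R$, then $X$ lies in $v_{\phi(i)}$, which is disjoint from $C_i$.

Now let $i\in S$, and let $E_j$ be the event that $C_i$ meets $v_j$. The event
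$E_0$ is certain, and $E_j$ implies $E_{j-1}$. Condition on a path
$v_0,\ldots,v_{j-1}$ for which $E_{j-1}$ holds. If $j\in J(S)$, then $E_j$ has
probability $1/d_{ij}$, by Lemma~\ref{children}. If $j\notin J(S)$, then
$d_{ij}=1$, so $C_i$ meets every child of $v_{j-1}$, and $E_j$ again has
probability $1/d_{ij}$. Hence, by \eqref{product},
\[ \Pr(X\in C_i)=\Pr(E_r)=\prod_{j=1}^r\frac1{d_{ij}}=\frac1{n_i}. \qedhere \]
\end{proof}

\section{Proof of the main result}\label{sect4}

The following theorem makes no assumption on the composition factors.

\begin{theorem}\label{general}
Let \eqref{cover} be an exact $m$-cover of a finite group.
\begin{enumerate}[(a)]
\item For every proper subset $S$ of $I$, we have $k-|S|\ge 1+w(I)-w(S)$.
\item We have $k\ge m+w(I)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\delta(S)=|S|-w(S)$ for $S\subseteq I$.

(a) We must show that $I$ is the only set at which $\delta$ attains its maximum.
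Let $S$ be any such set, and put $R=I\setminus S$. For $U\subseteq R$, the
inequality $\delta(S\cup U)\le\delta(S)$ says that
\[ |U|\le\sum_{j\in J(U)\setminus J(S)}e_j . \]
Apply Lemma~\ref{hall} with $I'=R$, $J_i=J(\{i\})\setminus J(S)$ and $\Delta=0$.
This gives an assignment $\phi$ on all of $R$ that satisfies the hypotheses of
Proposition~\ref{walk}. The resulting random element $X$ always lies in exactly
$m$ of the cosets. Taking expectations, we get
\[ m=\sum_{i\in I}\Pr(X\in C_i)=\sum_{i\in S}\frac1{n_i}. \]
Comparison with \eqref{density} shows that $S=I$.

(b) Put $\Delta=\delta(I)$. By part (a), we have $\Delta\ge\delta(\emptyset)=0$,
and $|U|\le\Delta+w(U)$ for all $U\subseteq I$. Lemma~\ref{hall}, with $I'=I$ and
$J_i=J(\{i\})$, gives an assignment $\phi$ on a set $R$ with $|R|\ge k-\Delta$.
By Proposition~\ref{walk} with $S=\emptyset$, some element of $G$ lies in no
$C_i$ with $i\in R$. This element lies in $m$ of the other cosets, so
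\[ m\le k-|R|\le\Delta=k-w(I). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each $T_j$ has prime order $p_j$. So $d_{ij}\in\{1,p_j\}$, and $e_j=p_j-1$ for
$j\in J(I)$. By \eqref{product}, every $n_i$ divides $\prod_{j\in J(I)}p_j$, and
therefore so does $N$. Thus
\[ f(N)\le\sum_{j\in J(I)}(p_j-1)=w(I)\le k-m, \]
by Theorem~\ref{general}(b). The last assertion follows from $\log_2N\le f(N)$.
\end{proof}

\begin{remark}
If $G$ is cyclic, then $w(S)=f(\lcm\{n_i:i\in S\})$. In this case
Theorem~\ref{general}(a) implies that, for each proper divisor $D$ of $N$, at
least $1+f(N/D)$ of the indices do not divide $D$. For $m=1$ this is an
inequality of Simpson \cite{si85}.
\end{remark}

\section{Groups that are not solvable}\label{sect5}

For a finite simple group $T$, let $P(T)$ be the least index of a proper
subgroup.

\begin{lemma}\label{simple}
Let $T$ be a nonabelian finite simple group that is not isomorphic to an
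alternating group, a group $\PSL_n(q)$, or a Mathieu group. Then $f(|T|)<P(T)$.
\end{lemma}

\begin{proof}
By the classification of finite simple groups, $T$ appears in Table~\ref{tab1}.
In each row, the second entry is smaller than the third. The third column comes
from the known values of $P(T)$, which are listed in \cite[Table~4]{gmps} for the
groups of Lie type and in \cite{atlas} for the sporadic groups and the Tits
group. It remains to justify the second column, using the orders in \cite{atlas}.

Put $b_n=q^{n^2}\prod_{i=1}^n(q^i-1)(q^i+1)$. For $n\ge2$ and $(n,q)\ne(3,2)$, we
have $n^2(q-1)\le q^n$, and so
\[ f(b_n)\le n^2(q-1)+2\sum_{i=1}^nq^i\le5q^n. \]
In the first seven rows, $|T|$ divides $b_n$, $b_4$, $b_3$, $b_2$, $b_6$, $b_9$
and $b_{15}$, respectively. In the next four rows, $|T|$ divides, respectively,
\begin{gather*}
q^{n(n-1)/2}\prod_{i=2}^n\big(q^i-(-1)^i\big),\qquad\quad
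q^6(q^2-1)^2(q^2+1)(q^3+1),\\
q^3(q-1)(q+1)^2(q^2-q+1),\qquad\quad
q^2(q-1)\big(q+\sqrt{2q}+1\big)\big(q-\sqrt{2q}+1\big).
\end{gather*}
Here we apply $f(x)\le x-1$ to each factor, treating powers as repeated factors.
The last four rows come directly from the prime factorizations of the orders.
\end{proof}

\begin{table}[ht]
\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}
\hline
$T$ & $f(|T|)$ at most & $P(T)$ at least\\
\hline
$\PSp_{2n}(q)$, $\Omega_{2n+1}(q)$, $\mathrm{P}\Omega^\pm_{2n}(q)$; $n\ge4$, $(n,q)\ne(4,2)$
 & $5q^n$ & $q^{2n-2}$\\
$\PSp_8(2)$, $\mathrm{P}\Omega_8^\pm(2)$ & $80$ & $119$\\
$\PSp_6(q)$, $\Omega_7(q)$, $\mathrm{G}_2(q)$; $q\ge3$ & $5q^3$ & $q^5$ ($416$ for $\mathrm{G}_2(4)$)\\
$\PSp_4(q)$; $q\ge4$ & $5q^2$ & $q^3+q^2+q+1$\\
${}^3\mathrm{D}_4(q)$, $\mathrm{F}_4(q)$, ${}^2\mathrm{F}_4(q)'$ & $5q^6$ & $q^9$\\
$\mathrm{E}_6(q)$, ${}^2\mathrm{E}_6(q)$, $\mathrm{E}_7(q)$ & $5q^9$ & $q^{16}$\\
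$\mathrm{E}_8(q)$ & $5q^{15}$ & $q^{57}$\\
\hline
$\PSU_n(q)$; $n\ge5$ & $3q^n$ & $q^{2n-3}$\\
$\PSU_4(q)$; $q\ge3$ & $3q^3$ & $(q+1)(q^3+1)$\\
$\PSU_3(q)$, $q\ge3$; \ ${}^2\mathrm{G}_2(q)$, $q\ge27$ & $q^2+5q-5$ & $q^3+1$ ($50$ if $q=5$)\\
${}^2\mathrm{B}_2(q)$; $q\ge8$ & $5q$ & $q^2+1$\\
\hline
$\PSU_4(2)\cong\PSp_4(3)$ & $18$ & $27$\\
$\PSp_6(2)$ & $27$ & $28$\\
$\mathrm{J}_1$, $\mathrm{J}_2$, HS, McL, $\mathrm{Co}_3$ & $74$ & $100$\\
other sporadic groups, except Mathieu groups & $542$ & $1782$\\
\hline
\end{tabular}
\end{center}
\vspace{.1in}
\caption{Bounds for the simple groups in Lemma~\ref{simple}.}\label{tab1}
\end{table}

\begin{proof}[Proof of Theorem~\ref{nonsolv}]
For $j\in J(I)$ we have $e_j\ge P(T_j)-1\ge f(|T_j|)$. The second inequality is
clear if $T_j$ has prime order, and is Lemma~\ref{simple} otherwise. By
\eqref{product}, $N$ divides $\prod_{j\in J(I)}|T_j|$. Hence $f(N)\le w(I)$, and
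Theorem~\ref{general}(b) applies.
\end{proof}

\section{Irredundant covers of abelian groups}\label{sect6}

The cover below has one coset of index $p^3$ and one of index $q^3$. It is small
because a single family of $q$ cosets helps to make both of them necessary.

\begin{proof}[Proof of Theorem~\ref{irred}]
Name the two elements of $\bbZ/2\bbZ$ as $s_p$ and $s_q$. Write an element of the
group as $(s,v_p,v_q)$, where $v_\ell=(x_\ell,y_\ell,z_\ell)\in\bbF_\ell^3$. For
$\ell\in\{p,q\}$, let $\ell'$ denote the other prime. For each $\ell$ we take the
following $2\ell$ cosets:
\begin{align*}
A_{\ell,c}&:\ x_\ell=c \quad(c\in\bbF_\ell\setminus\{0,1\}), &
A_{\ell,1}&:\ x_\ell=1\text{ and }s=s_{\ell'},\\
B_{\ell,c}&:\ z_\ell=c\,y_\ell \quad(c\in\bbF_\ell\setminus\{0\}), &
B_{\ell,0}&:\ z_\ell=0\text{ and }s=s_{\ell'},\\
Q_\ell&:\ v_\ell=(1,1,0).
\end{align*}
Let $\sL_\ell$ be the set of the $\ell$ lines through the origin of $\bbF_\ell^2$
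other than $x=y$. Choose a surjection $\lambda\colon\sL_q\to\sL_p$ such that
$\lambda(L)$ is the line $x=0$ if and only if $L$ is the line $x=0$. We also take
the $q$ subgroups
\[ D_L:\ (x_q,y_q)\in L\text{ and }(x_p,y_p)\in\lambda(L)\qquad\quad(L\in\sL_q). \]
Thus $k=2p+3q$. The indices that occur are $p,q,2p,2q,pq,p^3,q^3$, so
$N=2p^3q^3$ and $1+f(N)=3p+3q-4$.

To see that this is a cover, consider an element with $s=s_\ell$ that lies in
none of the cosets of types $A$, $B$, $D$. The cosets $A_{\ell',c}$ force
$x_{\ell'}=0$, and the cosets $B_{\ell',c}$ force $y_{\ell'}=0$. So
$(x_{\ell'},y_{\ell'})$ lies on every line of $\sL_{\ell'}$. Each line of
$\sL_\ell$ is used in some $D_L$, so $(x_\ell,y_\ell)$ lies on none of them. This
means that $x_\ell=y_\ell\ne0$. Now the cosets $A_{\ell,c}$ force $x_\ell=1$, and
the cosets $B_{\ell,c}$ force $z_\ell=0$. Hence the element lies in $Q_\ell$.

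For irredundancy, Table~\ref{tab2} lists, for each coset, an element that lies in
that coset only. Three observations make this easy to check. First, an element
with $s=s_\ell$ lies in neither $A_{\ell,1}$ nor $B_{\ell,0}$. Second, an element
with $v_{\ell'}=(0,0,1)$ lies in no coset with subscript $\ell'$. Third, the
elements in rows four and five lie in no $D_L$, because $\lambda$ pairs the line
$x=0$ only with the line $x=0$.
\end{proof}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
coset & $v_\ell$ & $v_{\ell'}$\\
\hline
$Q_\ell$ & $(1,1,0)$ & $(0,0,1)$\\
$A_{\ell,c}$, \ $c\ne0,1$ & $(c,c,0)$ & $(0,0,1)$\\
$B_{\ell,c}$, \ $c\ne0$ & $(1,1,c)$ & $(0,0,1)$\\
$A_{\ell',1}$ & $(0,1,0)$ & $(1,0,1)$\\
$B_{\ell',0}$ & $(1,0,1)$ & $(0,1,0)$\\
\hline
$D_L$, \ $L\colon x=0$ & $(0,1,0)$ & $(0,0,1)$\\
$D_L$, \ $L\colon y=0$ & $(1,0,1)$ & $(0,0,1)$\\
$D_L$, \ $L\colon y=cx$, \ $c\ne0,1$ & $(1,c,0)$ & $(0,0,1)$\\
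\hline
\end{tabular}
\end{center}
\vspace{.1in}
\caption{Elements covered once. In every row $s=s_\ell$, and in the last three
rows $\ell=q$.}\label{tab2}
\end{table}

\begin{remark}
For $(p,q)=(5,7)$ there are $31$ cosets, while $1+f(N)=32$. The group has three
generators, so these covers lift to $\bbZ^3$. Adding $m-1$ copies of the whole
group gives a counterexample for every $m$.
\end{remark}

\section{The multiplicity of the largest index}\label{sect7}

In this section groups are written additively, and a {\em tile} is a coset with
more than one element. Fix distinct primes $p,q$, and put
$Y=\bbF_p^2\times\bbF_q^2$. Call a set $S\subseteq Y$ {\em removable} if, for
some $b\ge0$, the complement of $S\times\{0\}$ in $Y\times\bbF_p^b$ is a disjoint
union of tiles. The empty set is removable, since $Y$ is a tile. Our aim is to
show that $\{0\}$ is removable.

\begin{lemma}\label{remove}
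Let $S\subseteq Y$.
\begin{enumerate}[(a)]
\item If $S$ is removable, then so is $Y\setminus S$.
\item If $L\subseteq Y$ is a tile disjoint from $S$, then $S$ is removable if and
only if $S\cup L$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $W=(Y\times Z)\setminus(S\times\{0\})$ is partitioned into
tiles, where $Z=\bbF_p^b$. In $Y\times Z\times\bbF_p$, use a copy of this
partition on $W\times\{c\}$ for each $c\ne0$. Add the tiles
$\{(y,0)\}\times\bbF_p$ for $y\in S$, and the tiles $Y\times\{(z,0)\}$ for
$z\in Z\setminus\{0\}$. These tiles are pairwise disjoint, and the set that they
leave uncovered is $(Y\setminus S)\times\{(0,0)\}$.

(b) If $S\cup L$ is removable, then adding the tile $L\times\{0\}$ shows that $S$
is removable. Conversely, suppose that $S$ is removable. Then so is
$Y\setminus S$, by (a). Hence so is $Y\setminus(S\cup L)$, by the implication
just proved, and hence so is $S\cup L$, by (a) again.
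\end{proof}

\begin{proof}[Proof of Theorem~\ref{largest}]
Let $L_0,\ldots,L_p$ be the subgroups of $Y$ of order $p$, and let
$M_0,\ldots,M_q$ be those of order $q$. Any two of these subgroups meet only in
$0$, and the union of the $L_h$ is the tile $V=\bbF_p^2\times\{0\}$. For
$0\le i\le p+1$ and $0\le j\le q$, put
\[ S(i,j)=\Big(\bigcup_{h<i}L_h\ \cup\ \bigcup_{h<j}M_h\Big)\setminus\{0\}. \]
Write $S\sim S'$ if both sets are removable or neither is. For $i\le p$ and
$j<q$, there is an equality of disjoint unions
\[ S(i,j+1)\sqcup L_i=S(i+1,j)\sqcup M_j . \]
So Lemma~\ref{remove}(b) gives
\begin{equation}\label{shift}
S(i,j+1)\sim S(i+1,j).
\end{equation}
Likewise, $S(p,j)\sqcup L_p=S(0,j)\sqcup V$ gives $S(p,j)\sim S(0,j)$, and by
symmetry $S(i,q)\sim S(i,0)$.

Thus, for $0\le i\le p$ and $0\le j\le q$, the removability of $S(i,j)$ depends
only on the class of $(i,j)$ in $\bbZ/p\bbZ\times\bbZ/q\bbZ$. By \eqref{shift},
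it does not change when we add $(1,-1)$, which generates this group. Since
$S(0,0)=\emptyset$, all these sets are removable.

In particular $S(p,1)$ is removable, and by \eqref{shift} so is
$S(p+1,0)=V\setminus\{0\}$. Adding the other cosets of $V$ one at a time, we find
that $Y\setminus\{0\}$ is removable. By Lemma~\ref{remove}(a), so is $\{0\}$.
Hence, for some $b$, the group $Y\times\bbF_p^b$ is the disjoint union of $\{0\}$
and a family of tiles. This proves the theorem with $a=b+2$.
\end{proof}

\begin{remark}
For $(p,q)=(2,3)$ we can take $a=2$. Write $\bbF_2^2=\{0,u_1,u_2,u_3\}$, and let
$M_0,\ldots,M_3$ be the lines through the origin in $\bbF_3^2$. Then
$\bbF_2^2\times\bbF_3^2$ is partitioned by
\begin{itemize}
\item the singleton $\{(0,0)\}$;
\item the three sets $\{u_i\}\times M_i$, for $i=1,2,3$;
\item the two sets $\{0\}\times M$, where $M\ne M_0$ is a coset of $M_0$;
\item the two sets $\bbF_2^2\times\{y\}$, for $y\in M_0\setminus\{0\}$;
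\item the six sets $(\bbF_2^2\setminus\{0,u_i\})\times\{y\}$, for $i=1,2,3$ and
$y\in M_i\setminus\{0\}$.
\end{itemize}
This lifts to a partition of $\bbZ^2$ into $14$ cosets: two of index $9$, five of
index $12$, six of index $18$, and one of index $36$. By a theorem of Borodzik,
Nguyen and Robins \cite{bnr}, a subgroup of uniquely largest index in such a
partition cannot have cyclic quotient. Here the quotient is $(\bbZ/6\bbZ)^2$.
\end{remark}

\section{Open Problems}\label{sect8}

We have not been able to answer the following two questions.

\begin{problem}
Does $k\ge m+f(N)$ hold for exact $m$-covers of all groups? The proof of
Theorem~\ref{nonsolv} already stops at $A_5$, for which $P(A_5)-1=4$ but
$f(60)=8$.
\end{problem}

\begin{problem}
What is the infimum of $(k-1)/f(N)$ over all nontrivial irredundant $1$-covers of
abelian groups? Taking large consecutive primes in Theorem~\ref{irred} shows that
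it is at most $5/6$.
\end{problem}

\section{Comments}\label{sect9}

Maximizing $\delta$ and applying Hall's theorem is the standard proof of Tarsi's
lemma on minimally unsatisfiable formulas; see Aharoni and Linial \cite{al86}.
That proof takes place in a product space. One first chooses the coordinates in
$J(S)$ so as to avoid the sets indexed by $S$, and then chooses the other
coordinates freely. This step is not available for cosets, because the choice
made at an inactive level can change which children a coset meets further down
the tree. Proposition~\ref{walk} replaces it. The proposition preserves only the
probability of each coset, and Theorem~\ref{general} uses exactness to draw a
conclusion from these probabilities.

The idea in Section~\ref{sect7} of adding coordinates in order to turn a signed
combination of tiles into a true tiling is in the spirit of work of Gruslys,
Leader and Tan \cite{glt16} and of Gruslys, Leader and Tomon \cite{glt19}.
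Theorem~\ref{largest} is consistent with the Herzog--Sch\"onheim conjecture,
which asks only that some index be repeated, and which Menon \cite{m26} has
recently proved for solvable groups.

\end{document}
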